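\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Loc}{{\mathrm L}_{\aone}}
\newcommand{\Tan}{{\mathsf T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rto}{\dashrightarrow}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{entry}[thm]{}
\newtheorem{construction}[thm]{Construction}

\begin{document}
\title{{\bf $\aone$-homotopy groups, excision, and general base points}}
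\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove excision for the $\aone$-homotopy sheaves of an arbitrary smooth variety $X$ over an arbitrary field, with no connectivity hypothesis. If $U\subset X$ has complement of codimension $\geq d$, then the $\aone$-homotopy fiber of $U\to X$ over the generic point is $\aone$-$(d-2)$-connected. The same holds over any point of $U$ that can be joined to a generic one. Over a perfect field of definition we control the fiber in all degrees: it is weakly $(\A^d-0)$-cellular.

The results apply at every base point of a smooth projective separably rationally connected variety, and at a very general point of any smooth complex variety. An example shows that some condition on the base point is needed, however large $d$ is.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
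A standard way to compute the $\aone$-homotopy sheaves of a smooth variety $U$ is to embed it in a better understood variety $X$, with complement $Z$ of large codimension. The method needs an excision theorem, saying that $Z$ is invisible in low degrees. The goal of this paper is to prove such a theorem for every smooth $X$.

\subsubsection*{The topological picture}
For manifolds, excision is a consequence of general position. If $Z$ has codimension $d$, a small perturbation moves any map from a complex of dimension $<d$ off $Z$. Hence $\pi_i(U)\to\pi_i(X)$ is bijective for $i\leq d-2$ and surjective for $i=d-1$. No connectivity of $X$ is involved. Moreover, $X$ is obtained from $U$ by attaching cells of dimension $\geq d$.

\subsubsection*{The motivic picture and earlier work}
Algebraic maps can be rigid, and the motivic results have been reached through cohomology instead. Asok and Doran \cite[Theorem 4.1]{AD} obtain the range above when the base field is infinite, $U$ and $X$ are $\aone$-connected, and $X$ is $\aone$-$(d-3)$-connected. Shimizu \cite[Theorem 4.1]{Sh} treats perfect fields. In degree $i$ he assumes that $U$ and $X$ are $\aone$-connected with abelian $\pi_1^{\aone}$, and that $X$ is $\aone$-$(i-1)$-connected. There are also stable and homological versions \cite[\S 6.4]{Mo}, \cite[Proposition 3.8]{As}, \cite{Ng}, and connectivity estimates for the cofiber $X/U$ \cite[\S 2]{Ba}. These do not determine the unstable fiber.

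For a variety that is not $\aone$-connected, the base point matters. Call $a\in X(L)$ {\em generic} if it lies over the generic point of $X$ and $L/k(X)$ is separable. Call $x\in X(K)$ {\em general} if, over some separable extension of $K$, it has the same class in $\pi_0^{\aone}(X)$ as a generic point. Every $X$ has a general point, namely its generic point, with $K=k(X)$.

Let $Z$ have codimension $\geq d\geq2$, and let $x\in U(K)$ be general in $X$. Our main result, Theorem \ref{thm:main}, gives the following.
\begin{itemize}
\item {\bf Excision} holds at $x$, over any field. The component of $x$ in $U$ is the full preimage of its component in $X$. The map $\pi_i^{\aone}(U_K,x)\to\pi_i^{\aone}(X_K,x)$ is an isomorphism for $1\leq i\leq d-2$ and an epimorphism of sheaves for $i=d-1$.
\item If $K$ is perfect, the component of $x$ in $X$ is obtained from its component in $U$ by attaching {\bf cells} along $\A^d-0$. This bounds weights as well as dimensions, and so constrains the homotopy fiber in every degree.
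\end{itemize}
Every point of a smooth projective separably rationally connected variety is general, although such a variety need not be $\aone$-connected. Every point of an $\aone$-connected variety is general too; that special case includes \cite[Conjecture 2.18]{AD}. At other base points excision can fail for $\pi_1^{\aone}$ in any codimension (Example \ref{ex:fail}).

\subsubsection*{Overview of sections}
Section \ref{s:lifting} proves a lifting property for open immersions against maps out of connected spaces. It extends Morel's use of Gabber's presentation lemma in \cite[\S 6.1]{Mo}. Since $k(X)$ is usually imperfect in positive characteristic, we avoid strict $\aone$-invariance of homotopy sheaves and the Hurewicz theorem.

Section \ref{s:curves} deforms rational curves on $X$ with prescribed behavior at their poles. It adapts the combs of Koll\'ar--Miyaoka--Mori \cite[II.7]{Ko}, Koll\'ar's use of conjugate teeth \cite{Ko2}, and Gromov's sprays \cite{Gr}.

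Section \ref{s:component} applies this to the ghost homotopies of Balwe, Hogadi and Sawant \cite{BHS}. It shows that they can be moved off $Z$ when they start at a general point. The rescaling used there is a form of N\'eron's dilatation \cite[Chapter 3]{BLR} and of Gromov's localization lemma. The passage from a local rational curve to a global approximation follows an idea of Roth and Starr \cite{RS}.

Section \ref{s:excision} shows that the component of a general point is a homotopy colimit of schemes flat over $X$. This is our substitute for general position. We deduce the main theorem and close with examples.

\subsubsection*{Conventions}
The field $k$ is arbitrary. A {\em variety} is a smooth, separated, irreducible $k$-scheme of finite type. A {\em $k$-field} is a separable algebraic extension of the function field of a variety. Presheaves are evaluated on essentially smooth schemes by passage to the limit. Finitely many data over such a scheme descend to a smooth $k$-scheme over which it is pro-\'etale; we call this a {\em model}.

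Tangent spaces $\Tan_\tau T$ are taken relative to $k$, with scalars extended to an algebraically closed field when they are compared. For $T=\Spec L$ the tangent space is spanned by the $k$-derivations of $L$. Thus a point of $X$ over a $k$-field is generic exactly when its tangent map is surjective. For $a,b\in Y(L)$, we write $a\sim_Yb$ if they agree in $\pi_0^{\aone}(Y)(L)$.

A {\em motivic space} is an $\aone$-invariant Nisnevich sheaf of spaces, and $\Loc$ is the localization functor of \cite{MV}. It commutes with separable extension of the base field, as do homotopy sheaves. Limits and colimits of spaces are homotopy limits and colimits. A map of spaces is {\em $n$-connected} if its fibers are $(n-1)$-connected; this is no condition for $n<0$. A map $j$ is {\em left orthogonal} to $r$ if each commutative square from $j$ to $r$ has a contractible space of diagonal fillers.

\section{Connected spaces and lifting along open immersions}
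\label{s:lifting}
This section supplies the homotopy theory used in the proof. We work over an arbitrary field $K$.

\begin{entry}
\label{e:formal}
We use two formal facts. First, the component ${\mathcal Y}^\circ$ of the base point of a pointed motivic space ${\mathcal Y}$ is a motivic space \cite[Lemma 1.3]{Ba}. Second, for a map ${\mathcal Y}'\to{\mathcal Y}$ of motivic spaces and any presheaf $Y$ over ${\mathcal Y}$,
\[
\Loc(Y\times_{\mathcal Y}{\mathcal Y}')\simeq\Loc Y\times_{\mathcal Y}{\mathcal Y}'
\]
\cite[Proposition 3.15]{Ho}. In particular, base change preserves colimits of motivic spaces.
\end{entry}

Following \cite[\S 3.1]{ABH}, a motivic space ${\mathcal F}$ is {\em $(\A^d-0)$-null} if ${\mathcal F}(T)\simeq{\mathcal F}(T\times(\A^d-0))$ for all smooth $T$. A space $\Phi$ is {\em weakly $(\A^d-0)$-cellular} if $\Map(*,{\mathcal F})\simeq\Map(\Phi,{\mathcal F})$ for all such ${\mathcal F}$.

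\subsubsection*{A lifting property}
\begin{prop}
\label{p:lift}
Let $r:{\mathcal N}\to{\mathcal Y}$ be a map of pointed motivic spaces with fiber ${\mathcal F}$. Suppose ${\mathcal N}(K')$ is connected for every finitely generated separable $K'/K$. Let $d\geq1$, and assume that either
\begin{itemize}
\item[a)] ${\mathcal F}$ is $(d-2)$-truncated, or
\item[b)] $K$ is perfect and ${\mathcal F}$ is $(\A^d-0)$-null.
\end{itemize}
If $T$ is smooth and $Y\subset T$ is closed of codimension $\geq d$, then $T-Y\to T$ is left orthogonal to $r$.
\end{prop}

\begin{proof}
Fix a square, with upper arrow $u:T-Y\to{\mathcal N}$. Its fillers over \'etale $T$-schemes form a Nisnevich sheaf. It suffices to show that the stalk at each $z\in Y$ is contractible. We first simplify the square on a Nisnevich neighborhood of $z$; this can be done inside any given neighborhood.

Take $T$ irreducible. By hypothesis $u$ is null outside a proper closed subset $D\supset Y$. After shrinking $T$, Gabber's lemma (\cite[Theorem 3.1.1]{CTHK}, and \cite{HK} for finite fields) gives an \'etale map $T\to\aone_S$ with $S$ smooth. This map embeds $D$ as a closed subscheme finite over $S$, whose preimage is $D$.

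Let $s$ be the image of $z$. Pass to a Nisnevich neighborhood of $s$ and delete the other pieces of $D$ from $T$, so that $z$ is the only point of $D$ above $s$. After shrinking $S$, one of the sections $0,1$ misses $D$; we identify $S$ with that section.

The square is constant over $T-D$. By Nisnevich descent it extends to a square with left side $\aone_S-Y\to\aone_S$, constant over $\aone_S-D$. It therefore comes from a square with left side
\[
A:=(\aone_S-Y)/S\longrightarrow\aone_S/S\simeq *.
\]
Both steps are cobase changes, so the space of fillers is unchanged. That space is a fiber of $\Map(*,{\mathcal F})\to\Map(A,{\mathcal F})$. It is thus enough to show that $\Map_*(A,{\mathcal F})$ is contractible for every choice of base point of ${\mathcal F}$.

The image $Y_1\subset S$ of $Y$ is closed of codimension $\geq d-1$. Up to $\aone$-weak equivalence there is a cofiber sequence
\begin{equation}
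\label{eq:cof}
S/(S-Y_1)\longrightarrow(\aone_S-Y)/\aone_{S-Y_1}\longrightarrow A.
\end{equation}

In case a) we use induction on $d$. If $d=1$, then ${\mathcal F}=*$. If $d\geq2$, apply the case $d-1$ to $*\to{\mathcal F}$, whose fiber is $(d-3)$-truncated. It shows that the first two terms of \eqref{eq:cof} have contractible spaces of pointed maps to ${\mathcal F}$. Hence so does $A$.

In case b) we use induction on the codimension $e\geq d$ of $z$. By induction the sheaf of fillers is trivial on the punctured henselization $T^h_z-z$, so we may replace $Y$ by $\{z\}$ in $T^h_z$. As $K$ is perfect, $\kappa(z)/K$ is separable, and $T_z^h$ is the henselization of a smooth $\kappa(z)$-scheme at a rational point. We perform the simplification above over $\kappa(z)$. Now $Y=\{z\}$ and $Y_1=\{s\}$ are rational points. Homotopy purity \cite[\S 3 Theorem 2.23]{MV} and \eqref{eq:cof} give
\[
A\simeq(\pone)^{\wedge(e-1)}\wedge{\mathbb G}_m\simeq(\A^d-0)\wedge(\pone)^{\wedge(e-d)}.
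\]
Since ${\mathcal F}$ is null, $\Map_*(A,{\mathcal F})$ is contractible.
\end{proof}

Taking $d=1$ and $r:{\mathcal Y}^\circ\to{\mathcal Y}$ recovers a principle due to Morel \cite[\S 6.1]{Mo}.

\begin{cor}
\label{c:closed}
Let ${\mathcal Y}$ be a pointed motivic space and $T$ a smooth $K$-scheme. A map $T\to{\mathcal Y}$ that is null at the generic points factors through ${\mathcal Y}^\circ$. In particular, it is null at every point of $T(K)$.
\end{cor}

Applied to loop spaces, this shows that ${\mathcal Y}$ is $n$-connected as a sheaf once ${\mathcal Y}(K')$ is $n$-connected for all finitely generated separable $K'/K$.

\subsubsection*{Relative connectivity}
A set of maps of motivic spaces generates a {\em saturated class}. This is the smallest class that contains the set and the equivalences and is closed under composition, cobase change and colimits of arrows. It is the left class of a factorization system, whose right class consists of the maps right orthogonal to the generators \cite[Proposition 5.5.5.7]{Lu}.

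The next lemma is a relative form of the dimension estimates in \cite[Theorem 3.30]{CM} and \cite{BK}.

\begin{lem}
\label{l:conn}
Consider the saturated class generated by the localizations of a set of sectionwise $n$-connected maps of presheaves. Every map in this class is $n$-connected on sections over finitely generated separable extensions of $K$.
\end{lem}

\begin{proof}
Let ${\mathcal C}$ be the class of maps of presheaves that are $(n-e)$-connected on each essentially smooth henselian local scheme of dimension $e$. It is closed under composition, cobase change, colimits and Nisnevich sheafification. It suffices to show that $\Loc$ preserves ${\mathcal C}$.

Let ${\mathcal F}$ be a Nisnevich sheaf on a noetherian scheme $T$ of dimension $\leq e$, whose stalks at points of codimension $i$ are $(n-i-1)$-connected. We claim that ${\mathcal F}(T)$ is $(n-e-1)$-connected, and use induction on $e$. The null-homotopies of a map $S^j\to{\mathcal F}(T)$ form a sheaf satisfying the hypothesis with $n-j-1$ in place of $n$. So we need only prove that ${\mathcal F}(T)\neq\emptyset$ when $n\geq e$.

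Take a maximal open subset over which ${\mathcal F}$ has a section. If its complement has a generic point $z$, then ${\mathcal F}(T_z^h)$ is nonempty, and ${\mathcal F}(T^h_z-z)$ is connected by induction. Nisnevich gluing extends the section to a neighborhood of $z$. This contradiction proves the claim.

Consequently a map of sheaves in ${\mathcal C}$ is $(n-e-m)$-connected on $\A^m_T$, for $T$ henselian of dimension $e$. A map of simplicial spaces that is $(n-e-m)$-connected in each degree $m$ has $(n-e)$-connected realization \cite[Lemma 2.4]{ERW}. So sheafification followed by the singular construction preserves ${\mathcal C}$. The functor $\Loc$ is the colimit of the iterates of this operation.
\end{proof}

\section{Null curves and their deformations}
\label{s:curves}
From now on $X$ is a variety, $Z\subset X$ is closed of codimension $\geq2$, and $U=X-Z$. The goal of this section is to construct many rational curves that are homotopically constant in $U$. They may have poles, provided that $\pi_0^{\aone}(U)$ does not detect them.

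For a closed point $c\in\pone_L$, write $\O_c$ for the henselian local ring, $F_c$ for its fraction field and $\varpi_c$ for a uniformizer.

\subsubsection*{Null curves and polar divisors}
\begin{defn}
Let $L$ be a $k$-field. A curve $h\in U(L(t))$ is {\em null} if $h(t)\sim_Uh(t')$ over $L(t,t')$. A family $G:B\times\pone\rto U$ over a variety $B$ is {\em null} if its generic member is. It is {\em regular at} $c\in\{0,1\}$ if it is a morphism to $X$ near $B\times c$ and $G_c=G(\cdot,c):B\to X$ is smooth.
\end{defn}

By Corollary \ref{c:closed}, applied in each variable, any two values of a null curve that are defined and lie in $U$ are equivalent under $\sim_U$. By spreading out, the members of a null family at $k$-field valued points of some dense open subset of $B$ are null.

Let $M$ be a variety and $\phi:M\rto U$ a rational map. A codimension one point $\xi\in M$ is {\em removable} if, over the fraction field of $\O^h_{M,\xi}$, the map $\phi$ is $\sim_U$-equivalent to a point of $U(\O^h_{M,\xi})$. The {\em polar divisor} $\Delta_\phi$ is the sum of the non-removable prime divisors. It has the following properties.
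\begin{itemize}
\item It depends only on the $\sim_U$-class of $\phi$ over $k(M)$.
\item It misses the locus where $\phi$ is a smooth morphism to $X$, because $Z$ has codimension $\geq 2$.
\item If $\mu$ is smooth, then $\Delta_{\phi\mu}\leq\mu^*\Delta_\phi$.
\item If $\Delta_G$ has degree $\leq1$ on the generic fiber of $B\times\pone\to B$, then $G$ is null.
\end{itemize}
For the last property, move the possible pole to $\infty$. Nisnevich gluing then extends the generic member to a map $\aone_{k(B)}\to\Loc U$, which is homotopic to a constant.

\subsubsection*{Charts and gluing}
\begin{defn}
Let $L$ be any extension of $k$, and let $g\in X(L(t))$. A {\em chart} for $g$ at $c$ is a triple $(M,m,\phi)$. Here $M$ is a variety, $m\in M(\O_c)$ is an arc, and $\phi:M\rto X$ is defined and smooth at the generic point of the arc, with $\phi(m)=g$ over $F_c$. The {\em lattice} of the chart is $d\phi(m^*\Tan M)\subset g^*\Tan X\otimes F_c$.

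An {\em atlas} consists of a finite set $C$ of closed points, outside which $g$ is a morphism, and a chart at each $c\in C$. Its {\em bundle} is the vector bundle $E$ on $\pone_L$ that equals $g^*\Tan X$ outside $C$ and has the given lattices at $C$.
\end{defn}

A map from a scheme \'etale over $B\times\pone$ is {\em submersive} if its differential is already surjective on the directions tangent to $B$.

\begin{prop}
\label{p:glue}
Let $(M_c,m_c,\phi_c)_{c\in C}$ be an atlas for $g$ whose bundle $E$ is globally generated. Fix divisors $D_c\geq\Delta_{\phi_c}$ on $M_c$ that do not contain the arcs. There are a variety $B$, a point $\beta\in B(L)$, a map $G:B\times\pone\rto X$, and disjoint closed subsets $P_c\subset B\times\pone$ with the following properties.
\begin{enumerate}
\item The set $P_c$ meets the fiber $\pone_\beta$ exactly in $c$. Outside $\bigcup P_c$, the map $G$ is a submersive morphism. Its member at $\beta$ is $g$.
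\item There are an \'etale map $\Omega_c\to B\times\pone$, which is an isomorphism over $P_c$, and a submersive morphism $\mu_c:\Omega_c\to M_c$ with $G=\phi_c\mu_c$. The arc induced by $\mu_c$ at $(\beta,c)$ agrees with $m_c$ to any preassigned order.
\item The differential $\Tan_\beta B\to H^0(E)$ is surjective.
\item The divisor $\mu_c^*D_c$ is supported in $P_c$ and has degree $\deg m_c^*D_c$ over $B$. Moreover $\Delta_G\leq\sum\mu_c^*\Delta_{\phi_c}$.
\end{enumerate}
In particular, $G$ is null if $\sum\deg m_c^*\Delta_{\phi_c}\leq1$.
\end{prop}

\begin{proof}
We first make the charts \'etale over a common target. Multiply each $M_c$ by an affine space of positive dimension, so that all have dimension $\dim X+r$. Give the arc the first new coordinate $\varpi_c$. Choose $u_c:M_c\rto\A^r$ such that $(\phi_c,u_c)$ is \'etale at the generic point of the arc. Let $M_c^0$ be the locus where it is an \'etale morphism, with $D_c$ and the zero set of the first new coordinate removed. Then $M_c^0$ contains the generic point of the arc, but not its closed point.

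By weak approximation, choose $u\in L(t)^r$ close to every $u_c(m_c)\in F_c^r$, with all coordinates of large degree. The inverse function theorem over $F_c$ gives arcs $m'_c$ close to $m_c$ with $(\phi_c,u_c)(m'_c)=(g,u)$.

Glue each $M_c$ to $X'=X\times(\pone)^r$ along the \'etale map $M_c^0\to X'$. Explicitly, take the equivalence relation on $X'\sqcup\coprod M^0_c$ defined by its map to $X'$. Its diagonal is open and closed; enlarge it to the diagonal of $X'\sqcup\coprod M_c$. This is an \'etale equivalence relation of finite type. The quotient ${\mathcal M}$ is a smooth quasi-separated algebraic space. It contains $X'$ as an open subspace, with complement $\coprod(M_c-M_c^0)$. The curve $(g,u)$ and the arcs $m'_c$ glue to a morphism $\sigma:\pone_L\to{\mathcal M}$.

For close enough approximations the lattices do not change, and there is an exact sequence
\[
0\longrightarrow E'\longrightarrow\sigma^*\Tan{\mathcal M}\longrightarrow E\longrightarrow0.
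\]
The bundle $E'$ differs from $\bigoplus\O(2\deg u_i)$ by a modification at $C$ that is bounded independently of $u$. So $E'$ is globally generated when the degrees are large. Then $\sigma^*\Tan{\mathcal M}$ is globally generated, has no $H^1$, and its sections surject onto $H^0(E)$.

For a quasi-separated algebraic space ${\mathcal M}$ of finite type over $k$, the functor $\Hom_k(\pone,{\mathcal M})$ is a quasi-separated algebraic space locally of finite type \cite[Theorem 1.2]{HR}. It is smooth at $\sigma$, with tangent space $H^0(\sigma^*\Tan{\mathcal M})$. The $L$-point $\sigma$ lifts to a point $\beta$ of an affine \'etale chart $B$ \cite[II.6.4]{Kn}. Shrink $B$ to a variety parametrizing curves on which $\Tan{\mathcal M}$ is globally generated. The evaluation $B\times\pone\to{\mathcal M}$ is then submersive.

Let $G$ be its composite with ${\mathcal M}\rto X$. Let $P_c$ be the preimage of $M_c-M_c^0$, and put $\Omega_c=(B\times\pone)\times_{\mathcal M}M_c$. Properties (1)--(3) follow. Each $D_c$ is a divisor on ${\mathcal M}$, so its degree is constant in the family. The bound on $\Delta_G$ holds because $\Omega_c$ and $B\times\pone$ have the same henselizations at points of $P_c$.
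\end{proof}

We may replace $B$ by any connected \'etale neighborhood of $\beta$. In this way we lift $B\times c$ to $\Omega_c$ for $c\in C\cap\{0,1\}$, and obtain a smooth map $\mu_c(\cdot,c):B\to M_c$.

\subsubsection*{Movable maps}
\begin{defn}
Let $y\in X(L)$, with $L$ any extension of $k$. Define $\Theta_y\subset\Tan_yX$ to be the span of the vectors $\partial_tG(b,0)$. Here $G$ runs through the null families regular at $0$, and $b$ through the geometric points of $G_0^{-1}(y)$.

A map $y:T\to X$ from an essentially smooth $k$-scheme is {\em movable} at $\tau\in T$ if
\[
dy(\Tan_\tau T)+\Theta_{y(\tau)}=\Tan_{y(\tau)}X.
\]
This applies in particular to points of $X$ over $k$-fields.
\end{defn}

The fibers $G_0^{-1}(y)$ are smooth, so their separable points are dense. Hence $\Theta_y$ is spanned by vectors coming from separable points, and it commutes with field extension. Such points lift to \'etale neighborhoods, so movability is an open condition on $\tau$. It is unaffected by smooth base change on $T$ and by separable field extension. Generic points are movable.

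The next lemma removes those poles at which a family merely runs into $Z$.

\begin{lem}
\label{l:complete}
Let $B$ be a variety and $\beta\in B(L)$, with $L$ any extension of $k$. Let $G:B\times\pone\rto X$ be defined and submersive at the generic point of $\pone_\beta$. Let $C$ be the set of points of $\pone_\beta$ at which $G$ is not defined. Suppose that the part of $\Delta_G\cap\pone_\beta$ supported in $C$ has degree $\leq1$.
\begin{enumerate}
\item The curve $G(\beta,\cdot)$ is the member at an $L$-point of a null family that is regular at each point of $\{0,1\}-C$.
\item If $0\notin C$, then $G_0$ is movable at $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
At each $c\in C$ use the chart $(B\times\pone,\beta\times\Spec\O_c,G)$. The differential of $G$ gives a generically surjective map $\Tan_\beta B\otimes\O\to E$. Since $E$ is a sum of line bundles on $\pone_L$, it is globally generated. Proposition \ref{p:glue} gives a null family $G'$, which proves (1) after shrinking its base.

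Write $E=E^+\oplus\O^j$ with $E^+$ ample, and put $y=G(\beta,0)$. The map $\Tan_\beta B\otimes\O\to\O^j$ is a constant matrix, hence surjective everywhere. So it suffices to prove that the fiber $E^+|_0$ lies in $\Theta_y$.

For $v\in E^+|_0$, choose a section of $E$ vanishing at $0$ with derivative $v$. By Proposition \ref{p:glue}(3), it comes from a vector tangent to the smooth fiber $(G_0')^{-1}(y)$. On that fiber the map $b\mapsto\partial_tG'(b,0)$ takes values in the linear space $\Theta_y$. Its derivative along the chosen vector is $v$, so $v\in\Theta_y$.
\end{proof}

\subsubsection*{Teeth and sprays}
\begin{construction}
\label{k:tooth}
Let $G:B\times\pone\rto X$ be null and regular at $0$. Suppose $b\in B(\O_c)$ satisfies $G_0(b)=g$. A {\em tooth of order $N$} is the chart
\[
M=B\times\A^2,\qquad m=(b,0,\varpi_c),\qquad\phi(b',v,f)=G(b',v/f^N).
\]
Its lattice is $g^*\Tan X+\O_c\,\varpi_c^{-N}\partial_tG(b,0)$. Over $k(M)$, the null curve $G(b',tv/f^N)$ joins $\phi$ to the smooth morphism $G_0$. Hence $\Delta_\phi=0$.
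\end{construction}

\begin{lem}
\label{l:spray}
Let $y\in X(L)$, with $L$ any extension of $k$. There are a null family over a variety $S$, regular at $0$ and $1$ with end maps $p_S,q_S:S\to X$, and a point $s\in S(L)$ with $p_S(s)=q_S(s)=y$, such that at $s$
\[
dq_S(\ker dp_S)\supset\Theta_y\qquad\text{and}\qquad dp_S(\ker dq_S)\supset\Theta_y.
\]
We call $(S,s)$ a {\em spray} at $y$.
\end{lem}

\begin{proof}
Span $\Theta_y$ by vectors $v_i=\partial_tG^i(b_i,0)$ with $b_i$ separable over $L$. Choose distinct separable closed points $c_i\in\aone_L-\{0,1\}$ such that $b_i$ is defined over $\kappa(c_i)\subset\O_{c_i}$. Attach the corresponding teeth of order $1$ to the constant curve $y$.

The bundle $E$ contains $\Tan_yX\otimes\O$, so it is globally generated. Proposition \ref{p:glue} gives a null family, which after shrinking is regular at $0$ and $1$. Over the separable closure of $L$, both $v_it/(t-c_i)$ and $v_i(t-1)/(t-c_i)$ are sections of $E$. The two inclusions follow from Proposition \ref{p:glue}(3).
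\end{proof}

\section{The $\aone$-component of a general point}
\label{s:component}
The goal of this section is Theorem \ref{t:leaf}. It says that movability propagates along $\sim_X$, and that $\sim_X$ and $\sim_U$ agree on movable points of $U$. We compare both relations with a third, defined by limits of null curves.

\subsubsection*{Rescaling and links}
\begin{lem}
\label{l:rescale}
Let $v:T\rto V$ be a rational map of varieties, and let $\alpha:V\to Y$ be a morphism to a separated $k$-scheme of finite type. Suppose $\alpha v$ is defined at $\tau\in T$, and let $0\neq f_0\in\O_{T,\tau}$. After shrinking $T$ around $\tau$, there are
\begin{itemize}
\item a nonzero multiple $f\in\O(T)$ of $f_0$,
\item a smooth morphism of varieties $\pi:M\to T$ with a section $e$, and
\item a smooth morphism $\rho:M_f\to V$ with $\rho e=v$,
\end{itemize}
such that $\alpha\rho$ extends to a morphism on $M$ congruent to $\alpha v\pi$ modulo $f^2$.
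\end{lem}

\begin{proof}
Take $T$ affine, with $\alpha v(T)$ contained in an affine open subset of $Y$. Near its rational point $v$, the smooth scheme $V_{k(T)}$ is a neighborhood of the origin in a scheme $\{z_i=Q_i(z,y)\}$, where the polynomials $Q_i$ vanish to order two.

Choose $f$ so that this presentation spreads out along the section over $T_f$, on an open set $\{1+R_0\neq0\}$. Arrange also that the coordinates of $\alpha$ have the form $\alpha_jv+P_j/(1+R_j)$. Here $R_0,P_j,R_j\in\O(T_f)[z,y]$ have no constant term.

Substitute $(f^Nz,f^Ny)$ for $(z,y)$. For large $N$, the resulting $R_0,P_j,R_j$ and the polynomials $f^{-N}Q_i(f^Nz,f^Ny)$ all have coefficients in $f^2\O(T)$. Take for $M$ a small neighborhood of the zero section in the $T$-scheme $\{z_i=f^{-N}Q_i(f^Nz,f^Ny)\}$.
\end{proof}

\begin{defn}
A {\em link} is a variety $W$ with generically smooth morphisms $p,q:W\to X$ such that some null curve $H$ over $k(W)$ has $H(0)=p$ and $H(1)=q$. Points $a,b\in X(L)$ over a $k$-field are {\em linked}, written $a\approx b$, if $(a,b)=(p(w),q(w))$ for some link and some $w\in W(L)$.
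\end{defn}

This relation is reflexive, symmetric and preserved by field extension. A null family regular at $0$ and $1$ is a link. In general, however, the curve $H$ may degenerate at $w$.

\begin{lem}
\label{l:link}
\begin{enumerate}
\item Let $a,b:T\to X$ be morphisms from a variety, linked at the generic point, and let $\tau\in T$. There are a link $(W,p,q)$ and a point $w\in W(\kappa(\tau))$ over $(a,b)(\tau)$ such that $d(p,q)_w$ and $d(a,b)_\tau$ have the same image. In particular, $a$ and $b$ are linked at every $k$-field valued point of $T$.
\item If $a\in X(L)$ is generic and $a\approx b$, then $a\sim_Xb$. If also $b\in U(L)$, then $a\sim_Ub$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{l:rescale} to $T\times\aone$ at $(\tau,0)$. Take $f_0$ to be the new coordinate, $V$ the given link and $\alpha$ its pair of end maps. Then $M$ is a link, and $w=e(\tau,0)$ has the required properties.

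For (2), the map $p$ is smooth at $w$ because $p(w)$ is generic. Let $T$ be a smooth connected neighborhood of $w$ in the $L$-scheme $p^{-1}(a)$. It is flat over $W$, so it dominates $W$. Hence $q\sim_Ua$ over $L(T)$. Apply Corollary \ref{c:closed} at $w$, for $X$ or for $U$.
\end{proof}

\subsubsection*{Propagation of movability}
The following chart lets a curve that follows one end of a null curve jump to the other end.

\begin{construction}
\label{k:jump}
Let $T$ be an affine variety, and let $q:T\to X$ have image in an affine open subset. Let $H$ be a null curve over $k(T)$ with $H(1)=q\in U(k(T))$, such that $p=H(0)$ is defined and generically smooth.

Choose $0\neq f\in\O(T)$, divisible by any prescribed nonzero function, so that the following hold over $T_f$. The map $H$ is defined along $t=0$, the map $p$ is smooth, and $q$ takes values in $U$. The coordinates of $H$ have the form $q_j+sP_j/(1+sR_j)$, with $s=t-1$ and $P_j,R_j\in\O(T_f)[s]$. Put
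\[
\phi:T\times\aone\rto X,\qquad\phi(\tau,\epsilon)=H\Bigl(\tau,\frac{\epsilon}{\epsilon+f^N}\Bigr),\qquad\Sigma=\{f=\epsilon=0\}.
\]
Here $s=-f^N/(\epsilon+f^N)$, so for large $N$ we have:
\begin{itemize}
\item[a)] near $T_f\times0$, the map $\phi$ is a smooth morphism, and $\phi(\cdot,0)=p$;
\item[b)] near $\{f=0\}-\Sigma$, it is a morphism congruent to $q$ modulo $f^2$;
\item[c)] $\Delta_\phi\subset\{f=0\}$, because $\phi\sim_Uq$ at the generic point.
\end{itemize}
Thus $\phi$ is defined at every point of $\Delta_\phi-\Sigma$. When this chart is used in Proposition \ref{p:glue}, we take $D_c=\{f=0\}$.
\end{construction}

\begin{prop}
\label{p:movable}
Let $a,b:T\to X$ be morphisms from a variety, linked at the generic point. Suppose that $a$ is smooth at $\tau\in T$ and sends $\tau$ to the generic point of $X$. Then $b$ is movable at $\tau$.
\end{prop}

We do not assume that $\kappa(\tau)$ is separable over $k(X)$. This is needed in Section \ref{s:excision}.

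\begin{proof}
By Lemma \ref{l:link}(1), we may assume that $(T,a,b)$ is a link $(T,p,q)$. Replace $(T,\tau)$ by a small neighborhood of $(\tau,0)$ in $T\times\aone$. We can then apply Construction \ref{k:jump} with $f(\tau)=0$.

Let $L$ be an algebraic closure of $\kappa(\tau)$, and put $y=p(\tau)\in X(L)$. The fiber $p^{-1}(y)$ is smooth at $\tau$ and flat over $T$, so $f$ does not vanish identically on it near $\tau$. Choose an arc $\gamma\in T(\O_0)$ with
\[
\gamma(0)=\tau,\qquad p\gamma=y,\qquad f(\gamma)\neq0.
\]
Then $(T\times\aone,(\gamma,0),\phi)$ is a chart at $0$ for the constant curve $y$. Its lattice contains $\Tan_yX\otimes\O_0$, since $p$ is smooth at $\tau$. So Proposition \ref{p:glue} applies with $C=\{0\}$. It gives $B,\beta,G,\mu$, and a smooth map $\mu(\cdot,0)=(\nu,\epsilon_0):B\to T\times\aone$.

Let $B'$ be the component through $\beta$ of the smooth $L$-scheme $\nu^{-1}(\tau)$, and let $\beta'$ be its generic point. We claim that $\pone_{\beta'}$ misses $\mu^{-1}(\Sigma)$. That set is closed in $B'\times\pone$, and it meets $\pone_\beta$ only at $0$. At this point $\epsilon\mu$ is a regular parameter, since $\epsilon_0|_{B'}$ is smooth. It does not divide $f\mu$, since it vanishes to higher order along $\pone_\beta$ when the arc is approximated closely enough. So the set has codimension two at $(\beta,0)$. A component dominating $B'$ would have codimension at most one, and would meet $\pone_\beta$ by properness. This proves the claim.

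It follows that $G$ is defined at $(\beta',0)$ and at every point of $\Delta_G\cap\pone_{\beta'}$. It is submersive at the generic point of $\pone_{\beta'}$, because this holds for $\pone_\beta$. By Lemma \ref{l:complete}(2), $G_0$ is movable at $\beta'$. By b), the maps $G_0$ and $q\nu$ have the same value and the same differential at $\beta'$. Hence $q$ is movable at $\tau$.
\end{proof}

\subsubsection*{Ghost paths}
\begin{defn}
A {\em ghost path} over a $k$-field $L$ consists of a curve $g\in X(L(t))$ and of arcs $g_c\in X(\O_c)$ with $g\approx g_c$ over $F_c$. The arcs are given at all closed points $c\in\pone_L$ except one rational point different from $0$ and $1$. The {\em ends} of the path are $g_0(0)$ and $g_1(1)$.
\end{defn}

\begin{prop}
\label{p:ghost}
If $g$ is movable as a point over $L(t)$, the ends of the ghost path are linked. In particular, if $a\approx b\approx b'$ and $b$ is movable, then $a\approx b'$.
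\end{prop}

\begin{proof}
The second assertion is the case of the constant curve $g=b$, with constant arcs $g_0=a$ and $g_1=b'$.

For the first, move the exceptional point to $\infty$. Let $C$ consist of $0,1,\infty$ and the points where $g$ is not defined. The $k$-derivations of $L$ and the derivation $\partial_t$ preserve every $\O_c$. Applied to $g$ and to the arcs of any atlas, they therefore give global sections of its bundle. We call these the {\em derivation sections}.

{\em Step 1: $g$ is generic.} For $c\in C-\{\infty\}$, choose a link $(W,p,q)$ and $w\in W(F_c)$ over $(g,g_c)$. The fiber $p^{-1}(g)$ is smooth at $w$ and flat over $W$. Its $F_c$-points close to $w$ are Zariski dense in the component through $w$. A small move of $w$ in this fiber keeps $q(w)$ integral and does not change its closed point. So we may assume that $g_c\in U(F_c)$ and that an actual null curve over $F_c$ joins $g$ to $g_c$.

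Descend this curve to a model $T$ of $\O_c$, and apply Construction \ref{k:jump} with $\varpi_c$ dividing $f$. The tautological arc in $T\times0$ gives a chart at $c$. At $\infty$ use a model of $\O_\infty$ with $\phi=g$; the arc meets its polar divisor with degree $\leq1$.

Since $g$ is generic, the derivation sections span $E$ generically, so $E$ is globally generated. Apply Proposition \ref{p:glue}. For $c=0,1$, the function $\varpi_c\circ\mu_c$ has a simple zero on $\pone_\beta$ at $c$. After passing to an \'etale neighborhood of $\beta$, its zero set contains a section $B\to\Omega_c$ through this point. Reparametrize $\pone_B$ so that the two sections lie over $0$ and $1$. Compose them with $\mu_c$ and the map $T\times\aone\to X$ given by $g_c$. We obtain morphisms $a_c:B\to X$ with $a_c(\beta)=g_c(c)$.

The generic fiber of $B\times\pone$ misses the codimension two sets $\mu_c^{-1}(\Sigma)$. On that fiber $G$ is therefore defined at $0$ and $1$, with values $a_0$ and $a_1$. It is also defined at each point of $\Delta_G$ outside $P_\infty$. By Lemma \ref{l:complete}(1), $a_0\approx a_1$ over $k(B)$. Specializing to $\beta$ by Lemma \ref{l:link}(1) completes Step 1. In particular, $\approx$ is transitive through generic points.

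{\em Step 2: $g$ is movable.} We deform the ghost path to a generic one. For $c\in C-\{\infty\}$, choose $(W,p,q)$ and $w$ over $(g,g_c)$ as before, and a spray $(S,s)$ at $g\in X(F_c)$. Let $V$ be the component of $W\times_{p,X,p_S}S$ through $v=(w,s)$.

The map $q_S:V\to X$ is smooth at $v$. Indeed, the image of its differential contains $\Theta_g$, and it contains the derivatives of $g=q_S(v)$ under all $k$-derivations of $F_c$. Over $k(V)$ we have $q_S\approx p\approx q$ with $p$ generic, so $q_S\approx q$ by Step 1.

Apply Lemma \ref{l:rescale} on a model of $\O_c$, with $\alpha=q$. It gives a chart $(M_c,m_c,\phi_c)$, where $\phi_c=q_S\rho$, and a morphism $\psi_c:M_c\to X$ such that
\begin{equation}
\label{eq:psi}
\phi_c\approx\psi_c\ \text{ over }k(M_c),\qquad\psi_c(m_c)=g_c.
\end{equation}
At $\infty$ apply the same lemma with $V=X$, $Y=\Spec k$ and $f_0=\varpi_\infty$. After shrinking the model, we get a chart whose map is a smooth morphism outside $D_\infty=\{\varpi_\infty=0\}$. The arc meets $D_\infty$ with degree one.

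Next we add teeth. Span $\Theta_g$ by vectors $v_i=\partial_tG^i(b_i,0)$, with $b_i$ defined over finite separable extensions of $L(t)$. Such an extension embeds in $F_c$ for infinitely many $c$. To see this, let $P\in L[t][y]$ be the monic minimal polynomial of an integral primitive element. Its values on $L[t]$ have infinitely many prime factors by Euclid's argument, and Hensel's lemma applies at those not dividing the discriminant.

We can thus choose distinct points $c_i\notin C$ at which the $b_i$ are integral, and attach teeth of order $N$ there. These charts also satisfy the first condition of \eqref{eq:psi}, with $\psi=G^i_0$.

Let $E_N$ be the resulting bundle. The spaces $\Hom(E_N,\O(-1))$ are finite dimensional and decrease with $N$. An element of their intersection kills every $v_i$. It also kills the derivation sections, since $\O(-1)$ has no sections. As $g$ is movable, it is zero. Hence $E_N$ is globally generated for large $N$.

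Apply Proposition \ref{p:glue}. The generic member of $G$ is a generic point of $X$ over $k(B)(t)$. It is defined outside $\bigcup P_c$. At the points of $P_c$ with $c\neq\infty$, it is linked to the arc given by $\psi_c\mu_c$. On $P_\infty$ it is defined except at one rational point. At $c=0,1$ we use the arcs given by $\psi_c\mu_c$ along the lift of $B\times c$ to $\Omega_c$.

This is a ghost path over $k(B)$, with ends $\psi_0\mu_0(\cdot,0)$ and $\psi_1\mu_1(\cdot,1)$. They are linked by Step 1. Their values at $\beta$ are $g_0(0)$ and $g_1(1)$, which are linked by Lemma \ref{l:link}(1).
\end{proof}

\begin{thm}
\label{t:leaf}
Let $L$ be a $k$-field and $a,b\in X(L)$, with $a$ movable. Then $a\sim_Xb$ if and only if $a\approx b$. In that case $b$ is movable, and $a\sim_Ub$ if both points lie in $U$. In particular, general points are movable.
\end{thm}

\begin{proof}
Suppose first that $a\approx b$. Take a spray $(S,s)$ at $a$, and let $S_a$ be the component of $p_S^{-1}(a)$ through $s$. The tangent map of $q_S:S_a\to X$, relative to $k$, is surjective at $s$ because $a$ is movable. So $a'=q_S\in X(L(S_a))$ is generic, and $a'\approx a$.

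Proposition \ref{p:ghost} gives $a'\approx b$. Proposition \ref{p:movable}, at the generic point of a model, shows that $b$ is movable. By Lemma \ref{l:link}(2), $a\sim_Xa'\sim_Xb$ over $L(S_a)$, and likewise for $\sim_U$ when $a,b\in U(L)$. Corollary \ref{c:closed} at the rational point $s$ brings the equivalence of $a$ and $b$ down to $L$.

For the converse, let ${\mathcal S}({\mathcal F})$ be the sheaf quotient of a sheaf of sets ${\mathcal F}$ by naive $\aone$-homotopies. The sheaf $\operatorname{colim}_n{\mathcal S}^n(X)$ is $\aone$-invariant \cite[Theorem 2.13]{BHS}. So $a\sim_Xb$ implies that $a$ and $b$ agree in some ${\mathcal S}^n(X)(L)$. We prove by induction on $n$, for all $L$ at once, that this implies $a\approx b$. The case $n=0$ is trivial.

Linking preserves movability and is transitive through movable points. So for the inductive step we may assume that the images of $a$ and $b$ are the ends of a single homotopy $h:\aone_L\to{\mathcal S}^n(X)$. Since $X\to{\mathcal S}^n(X)$ is an epimorphism of Nisnevich sheaves, $h$ lifts to some $g\in X(L(t))$ and to arcs $g_c\in X(\O_c)$ for all closed $c\in\aone_L$.

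By induction $a\approx g_0(0)$, so $g_0(0)$ is movable. By openness, $g_0$ is movable over $F_0$. The points $g_0$ and $g$ agree in ${\mathcal S}^n(X)(F_0)$, so they are linked and $g$ is movable. Induction over each $F_c$ now gives $g\approx g_c$. Thus we have a ghost path, and $g_0(0)\approx g_1(1)$ by Proposition \ref{p:ghost}. Finally $g_1(1)\approx b$ by induction, and hence $a\approx b$.
\end{proof}

\section{Excision at general points}
\label{s:excision}
We can now state and prove the main theorem.

\begin{thm}[$\aone$-Excision]
\label{thm:main}
Let $X$ be a smooth variety over any field $k$, and let $U\subset X$ be open with complement of codimension $\geq d\geq2$. Let $K$ be a $k$-field and $x\in U(K)$ a point that is general in $X$, for instance the generic point. Let $\Phi$ be the fiber of $\Loc U_K\to\Loc X_K$ over $x$.
\begin{itemize}
\item[i)] The space $\Phi$ is $\aone$-$(d-2)$-connected. Thus $\pi_0^{\aone}(U_K)\to\pi_0^{\aone}(X_K)$ has trivial fiber over $x$, and
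\[
\pi_i^{\aone}(U_K,x)\longrightarrow\pi_i^{\aone}(X_K,x)
\]
is an isomorphism for $1\leq i\leq d-2$ and an epimorphism for $i=d-1$.
\item[ii)] If $K$ is perfect, then $(\Loc U_K)^\circ\to(\Loc X_K)^\circ$ lies in the saturated class generated by the projections $(\A^d-0)\times T\to T$, with $T$ smooth over $K$. Moreover, $\Phi$ is weakly $(\A^d-0)$-cellular.
\end{itemize}
\end{thm}

Put ${\mathcal X}=\Loc X_K$ and ${\mathcal U}=\Loc U_K$, both pointed by $x$. Let $\Lambda\subset X_K$ be the preimage of ${\mathcal X}^\circ$. It is a subsheaf, in general not representable. By Corollary \ref{c:closed}, a map $T\to X_K$ lies in $\Lambda$ exactly when it is $\sim_X$-equivalent to $x$ at the generic points of $T$. The same description applies to $U$. So Theorem \ref{t:leaf} shows that $\Lambda\cap U_K$ is the preimage of ${\mathcal U}^\circ$. By Paragraph \ref{e:formal},
\begin{equation}
\label{eq:leaf}
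\Loc\Lambda\simeq{\mathcal X}^\circ,\qquad{\mathcal U}^\circ\simeq\Loc(\Lambda\cap U_K)\simeq{\mathcal U}\times_{\mathcal X}{\mathcal X}^\circ.
\end{equation}

\subsubsection*{General position}
Let $T$ be smooth over $K$. Call a map $T\to\Lambda$ {\em transversal} at a point if the tangent map of $T\to X$, relative to $k$, is surjective there. Let ${\mathcal T}$ be the full subcategory of smooth $K$-schemes over $\Lambda$ that are transversal everywhere. Every $T\in{\mathcal T}$ is flat over $X$, so the complement of $T\times_XU$ in $T$ has codimension $\geq d$.

\begin{prop}
\label{p:position}
The map $\operatorname{colim}_{T\in{\mathcal T}}T\to\Lambda$ is a Nisnevich local equivalence.
\end{prop}

\begin{proof}
We first show that every map $y:T\to\Lambda$ is movable at every point. After a separable extension of $K$, we have $x\sim_Xa$ with $a\in X(K)$ generic. By Theorem \ref{t:leaf}, $a\approx y$ at the generic points of $T$. The map $T\to\Spec K\to X$ given by $a$ has surjective tangent maps, and it sends every point to the generic point. Proposition \ref{p:movable}, applied on a model of $T$, gives the assertion.

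Now let $\O$ be a henselian local ring of a smooth $K$-scheme, and let $y\in\Lambda(\O)$. Let ${\mathcal D}$ be the category of factorizations $\Spec\O\to T\to\Lambda$ of $y$, with $T$ smooth over $K$. It is weakly contractible, because $\Lambda$ is the colimit of all representable presheaves over it. We must prove the same for the full subcategory ${\mathcal D}''$ where $T\in{\mathcal T}$.

Let ${\mathcal D}'\subset{\mathcal D}$ be the full subcategory where $T$ is transversal at the image of the closed point. A morphism over $\Lambda$ sends transversal points to transversal points. Passing to the open transversal locus is therefore right adjoint to the inclusion ${\mathcal D}''\subset{\mathcal D}'$. It remains to compare ${\mathcal D}'$ with ${\mathcal D}$.

Let $\bar y$ be the value of $y$ at the closed point, and choose a spray $(S,s)$ at $\bar y$. Since $p_S$ is smooth, $s$ lifts to $\tilde s\in S(\O)$ with $p_S\tilde s=y$. Define
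\[
\sigma_1T=T\times_{X,p_S}S,\qquad\sigma_2T=\sigma_1T\times_{q_S,X,q_S}S,
\]
with $\O$-points given by $\tilde s$ in each factor $S$. Both are smooth over $T$. We map $\sigma_1T$ to $X$ through $T$, and $\sigma_2T$ to $X$ by $p_S$ on the last factor. At generic points the latter map is joined to a point of $\Lambda$ by two links. So it lands in $\Lambda$, by Theorem \ref{t:leaf}.

Thus $\sigma_1$ and $\sigma_2$ are endofunctors of ${\mathcal D}$. The projection and the diagonal give natural transformations
\[
\mathrm{id}\longleftarrow\sigma_1\longrightarrow\sigma_2.
\]
At the marked closed point, the image of the tangent map of $\sigma_2T$ contains that of $T$. It also contains $dp_S(\ker dq_S)\supset\Theta_{\bar y}$. By movability, $\sigma_2$ takes values in ${\mathcal D}'$. Since $\sigma_1$ preserves ${\mathcal D}'$, the functor $\sigma_2$ is a homotopy inverse to ${\mathcal D}'\subset{\mathcal D}$.
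\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
\begin{proof}
For i), use the saturated class generated by the projections $S^{d-1}\times T\to T$, where $S^{d-1}$ is the simplicial sphere. For ii), use the class in the statement. In either case, factor $j:{\mathcal U}^\circ\to{\mathcal X}^\circ$ as
\[
{\mathcal U}^\circ\stackrel{\ell}{\longrightarrow}{\mathcal N}\stackrel{r}{\longrightarrow}{\mathcal X}^\circ,
\]
with $\ell$ in the saturated class and $r$ right orthogonal to it.

The generators are sectionwise $0$-connected. By Lemma \ref{l:conn}, ${\mathcal N}$ therefore has connected sections over finitely generated separable extensions of $K$. The fiber of $r$ is $(d-2)$-truncated in case i), and $(\A^d-0)$-null in case ii). By Proposition \ref{p:lift}, the map $T\times_XU\to T$ is left orthogonal to $r$ for every $T\in{\mathcal T}$.

Colimits of sheaves commute with base change. By Proposition \ref{p:position}, the colimit of these maps is $\Lambda\cap U_K\to\Lambda$. By \eqref{eq:leaf}, its localization is $j$. So $j$ is left orthogonal to $r$. It is then a retract of $\ell$, and lies in the saturated class. By \eqref{eq:leaf} again, the fiber of $j$ is $\Phi$.

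In case i), Lemma \ref{l:conn} with $n=d-1$ shows that $\Phi(K')$ is $(d-2)$-connected for every finitely generated separable $K'/K$. By Corollary \ref{c:closed}, $\Phi$ is $(d-2)$-connected as a sheaf. The long exact homotopy sequence gives the remaining assertions.

In case ii), taking the fiber over $x$ preserves colimits of motivic spaces over ${\mathcal X}^\circ$, by Paragraph \ref{e:formal}. It sends each generator to a projection $(\A^d-0)\times{\mathcal A}\to{\mathcal A}$. These induce equivalences on maps into any $(\A^d-0)$-null space. Hence so does $\Phi\to*$.
\end{proof}

\subsection*{Examples}
We first give cases in which the base point is rational over the ground field.

\begin{cor}
Let $X$ be a smooth variety over $k$, and let $U\subset X$ have complement of codimension $\geq d\geq2$. The conclusions of Theorem \ref{thm:main} hold with $K=k$ at the following points $x\in U(k)$:
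\begin{enumerate}
\item every point, if $X$ is $\aone$-connected;
\item every point, if $X$ is projective and geometrically separably rationally connected;
\item every point outside a countable union of proper closed subsets, if $k={\mathbb C}$ and $X$ is arbitrary.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $x$ is equivalent to the generic point over $k(X)$.

In (2), consider the $k$-scheme of very free curves $\pone\to X$ sending $0$ to $x$. It is smooth and nonempty, and evaluation at $1$ is a smooth map to $X$ \cite[II.3.5 and IV.3.9]{Ko}. A generic point of this scheme joins $x$ to a generic point of $X$.

In (3), descend $(X,U)$ to $(X_0,U_0)$ over a countable subfield $k_0$. Outside countably many proper closed subsets, $x$ lies over the generic point of $X_0$. Apply the theorem over $K=k_0(X_0)$, and extend scalars along $x:K\to{\mathbb C}$. This extension is separable, so it preserves motivic spaces, fibers, colimits and connectivity.
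\end{proof}

For example, (2) applies to the Artin--Mumford threefolds, which are not $\aone$-connected (see \cite{AM}). Neither the range of degrees nor the restriction on the base point can be dropped.

\begin{rem}
Suppose $X$ is $\aone$-connected and $Z$ has a component of codimension exactly $d$. Then $\pi^{\aone}_{d-1}(\Phi)$ is always nontrivial. Otherwise ${\mathcal U}\to{\mathcal X}$ would be $d$-connected. Since the Milnor K-theory sheaf ${\bf K}^M_d$ has $\aone$-invariant cohomology, $H^d_{Z_K}(X_K,{\bf K}^M_d)$ would vanish. But the Gersten resolution \cite{Ro} identifies this group with the free abelian group on the codimension $d$ components of $Z_K$.
\end{rem}

\begin{ex}
\label{ex:fail}
Let $A$ be an abelian surface and $A'$ an abelian variety of dimension $d-2$. Put $X=\mathrm{Bl}_0A\times A'$. The fiber of $X\to A\times A'$ over $0$ is $\pone$. Choose distinct rational points $x,z$ on it, and let $U=X-\{z\}$, so that the complement has codimension $d$.

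The sheaf $A\times A'$ is $\aone$-invariant. By Paragraph \ref{e:formal}, the components of $x$ in $\Loc U$ and $\Loc X$ are $\Loc\aone$ and $\Loc\pone$. Hence $\pi_1^{\aone}(U,x)$ is trivial, while $\pi_1^{\aone}(X,x)=\pi_1^{\aone}(\pone)$ surjects onto ${\mathbb G}_m$. So excision at arbitrary base points is false for every $d\geq2$.
\end{ex}

Perfectness enters only through Proposition \ref{p:lift}b), where we need residue fields to be separable over $K$. We have not been able to remove it from the statement about weights.

\begin{question}
Does part ii) of Theorem \ref{thm:main} hold when $K$ is imperfect?
\end{question}

\end{document}
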